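\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\newtheorem*{TMT}{Tame Multiplicity Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\title{A short proof of the tame multiplicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local field, Swan exponent, tame multiplicity}
\subjclass[2020]{11S15, 11S37, 20C15}

\begin{document}

\begin{abstract}
Let $\sigma$ be an irreducible, wildly ramified representation of the Weil
group of a non-Archimedean local field, and let $\Sigma$ be a complement to
wild inertia in the image of inertia. Bushnell and Henniart proved that no
character of $\Sigma$ occurs in $\sigma$ more than $\sw(\sigma)$ times, where
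$\sw$ is the Swan exponent. We give a short proof, valid in all
characteristics. Besides elementary finite group theory, it uses only the
integrality of the Swan exponent and the formula for the exponent of an
induced representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Fix a non-Archimedean local field $F$ whose residue field is finite of
characteristic $p$, and denote its wild inertia, inertia and Weil groups by
$\mathcal P_F\subset\mathcal I_F\subset\mathcal W_F$. Take an irreducible
smooth complex representation $\sigma$ of $\mathcal W_F$, with Swan exponent
$\sw(\sigma)$. In the finite group $\sigma(\mathcal I_F)$, the normal
$p$-subgroup $\sigma(\mathcal P_F)$ has a complement $\Sigma$, which is cyclic
of order prime to $p$ and unique up to conjugacy. The \emph{tame multiplicity}
\[
m(\sigma)=\max_{\chi:\,\Sigma\to\mathbb C^\times}\dim\Hom_\Sigma(\chi,\sigma)
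\]
therefore depends only on $\sigma$. We give a new proof of the following
result.

\begin{TMT}[Bushnell--Henniart \cite{BH}]
Every irreducible smooth representation $\sigma$ of $\mathcal W_F$ with
$\sw(\sigma)>0$ satisfies
\[
m(\sigma)\le\sw(\sigma). \tag{1.1.1}
\]
In particular, $\dim\sigma^\Sigma\le\sw(\sigma)$.
\end{TMT}

The question was raised by Reeder, who settled the essentially tame case and
the case $\sw(\sigma)=1$ in \cite{Re}.

\subsection{}
The proof in \cite{BH} deals first with primitive representations. There it
combines Koch's structure theory \cite{Ko}, the classification of anisotropic
symplectic modules over a cyclic group, an exact character formula from the
Glauberman correspondence, and Henniart's lower bound for the conductor
\cite{He}, which rests on class field theory. To pass to induced
representations, it proves a separate lower bound for the different of an
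extension in terms of double cosets. Two observations allow us to do without
all of these.

First, both sides of (1.1.1) are integers, so it is enough to show that
$m(\sigma)<\sw(\sigma)+1$. This leaves room to replace each character value by
its absolute value. For a primitive representation $V$ of the inertia group,
the absolute values can be read from $\End(V)$, which is a sum of lines
permuted by $\Sigma$. Each non-trivial orbit of lines spans a representation
of Swan exponent at least $1$, so it cannot be too short. That is all we need
to know about ramification in the primitive case.

Second, we prove the theorem in the additive form
\[
\dim V^\Sigma-\dim V^G\le\sw(V), \tag{1.2.1}
\]
for an arbitrary representation $V$ of a finite inertia group $G$. The bound
on the different needed to treat $V=\Ind_H^G W$ is then just (1.2.1) for the
permutation representation $\Ind_H^G1$. With its trivial summand removed, this
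has smaller dimension than $V$. The bound is thus part of the inductive
hypothesis.

From \cite{BH} we keep the division into primitive and induced cases, and the
comparison of Mackey's formula with the induction formula for conductors
(\cite{BH} 6.1). The lemma in 2.1 is classical (cf.\ Rigby \cite{Ri}), and the
trace bound in 2.2 is familiar from the theory of the Weil representation
(cf.\ Howe \cite{Ho}); we prove both. The form (1.2.1) is suggested by
geometry. When $F$ has characteristic $p$, the Katz--Gabber extension
\cite{Ka} and the Grothendieck--Ogg--Shafarevich formula exhibit the
difference of its two sides as the dimension of a cohomology group on the
projective line. That argument does not apply in characteristic zero, and we
make no use of it.

\subsection{}
Section 2 contains the finite group theory. In section 3 we recall the two
properties of the Swan exponent that we need, and treat primitive
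representations. The induction is carried out in section 4.

\section{Preliminaries on finite groups}

In this section, $G$ is a finite group with a normal $p$-subgroup $P$ such
that $G/P$ is cyclic of order prime to $p$. By Hall's theorem (\cite{Go}
Ch.~6 Th.~4.1), $P$ has a complement in $G$, all complements are conjugate,
and every subgroup of order prime to $p$ lies in a complement.

Representations are complex and finite-dimensional, and a superscript denotes
fixed points. We call a representation \emph{primitive} if it is irreducible
and not induced from a proper subgroup. Dimension one is allowed.

\subsection{}
Let $V$ be a primitive representation of $G$, of dimension $n$.

\begin{lemma}
The group $P$ acts irreducibly on $V$, and $[P,P]$ acts by scalars.
\end{lemma}

\begin{proof}
We may replace $G$ by its image in $\mathrm{GL}(V)$. By Clifford's theorem and
primitivity, the restriction of $V$ to any normal subgroup is isotypic. In
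particular, $\End_P(V)$ is a full matrix algebra, and every abelian normal
subgroup of $G$ consists of scalars.

Let $s$ generate $G$ modulo $P$. Automorphisms of a matrix algebra are inner,
so conjugation by $s$ agrees on $\End_P(V)$ with conjugation by some
$a\in\End_P(V)^\times$. Then $a$ commutes with $s$ and with $P$, so it is
scalar. Hence $s$ centralizes $\End_P(V)$, and
$\End_P(V)=\End_G(V)=\mathbb C$. This proves the first assertion.

Let $C_1=P$, $C_{i+1}=[P,C_i]$ be the lower central series of $P$. If $C_2$
does not consist of scalars, let $c\ge2$ be the largest index for which $C_c$
does not. Then $C_{c+1}$ is central, so
$[C_c,C_c]\subset C_{2c}\subset C_{c+2}=1$. Thus $C_c$ is an abelian normal
subgroup of $G$, a contradiction.
\end{proof}

\subsection{}
With $V$ as in 2.1, let $G$ act on $\End(V)$ by conjugation. For a
homomorphism $\xi:P\to\mathbb C^\times$, put
\[
L_\xi=\{a\in\End(V): xax^{-1}=\xi(x)a\text{ for all }x\in P\},
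\]
and let $X$ be the set of $\xi$ for which $L_\xi\ne0$. An element $g\in G$
carries $L_\xi$ to $L_{g\xi}$, where $(g\xi)(x)=\xi(g^{-1}xg)$. So $G$ acts on
$X$.

\begin{proposition}
The spaces $L_\xi$, $\xi\in X$, are lines whose direct sum is $\End(V)$. The
set $X$ is an abelian group of order $n^2$, and
\[
|\tr(g\mid V)|\le|X^g|^{1/2},\qquad g\in G. \tag{2.2.1}
\]
\end{proposition}

\begin{proof}
By 2.1 Lemma, $P$ acts on $\End(V)$ through an abelian quotient, so $\End(V)$
is the direct sum of the $L_\xi$. A non-zero element $a$ of $L_\xi$ has
$P$-stable kernel, and so is invertible. If also $b\in L_\xi$, then
$a^{-1}b\in\End_P(V)=\mathbb C$. Hence $L_\xi$ is a line, and $|X|=n^2$. For
$\xi,\eta\in X$ we have $0\ne L_\xi L_\eta\subset L_{\xi\eta}$, so $X$ is a
subgroup of the finite group $\Hom(P,\mathbb C^\times)$.

The trace of $g$ on $\End(V)$ is $|\tr(g\mid V)|^2$. A line $L_\xi$
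contributes a root of unity to this trace if $g\xi=\xi$, and contributes
nothing otherwise. This gives (2.2.1).
\end{proof}

\subsection{}
The next lemma will bound the average of the right-hand side of (2.2.1).

\begin{lemma}
Let a finite cyclic group $\Sigma$ act by automorphisms on a finite abelian
group $X$. Let $\lambda>0$, and suppose that the stabilizer of every element
$\xi\ne1$ of $X$ has order at most $\lambda|\Sigma|$. Then
\[
\frac1{|\Sigma|}\sum_{s\in\Sigma}|X^s|^{1/2}
\le 1+\lambda\bigl(|X|^{1/2}-1\bigr). \tag{2.3.1}
\]
\end{lemma}

\begin{proof}
We use induction on $|X|$, the case $X=1$ being clear. Let $Y$ be a maximal
proper $\Sigma$-stable subgroup of $X$, and let $\Sigma'=\langle t\rangle$ be
the kernel of the action of $\Sigma$ on $X/Y$. The endomorphism
$\xi\mapsto(t\xi)\xi^{-1}$ of $X$ has image in $Y$, so it is not injective.
Thus $\Sigma'$ fixes some $\xi\ne1$, and $|\Sigma'|\le\lambda|\Sigma|$.

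If $s\notin\Sigma'$, then $(X/Y)^s$ is a proper $\Sigma$-stable subgroup of
$X/Y$. It is therefore trivial, and $X^s=Y^s$. If $s\in\Sigma'$, the embedding
of $X^s/Y^s$ in $X/Y$ gives
\[
|X^s|^{1/2}-|Y^s|^{1/2}
\le|Y^s|^{1/2}\bigl(|X/Y|^{1/2}-1\bigr)
\le|X|^{1/2}-|Y|^{1/2}.
\]
So, on passing from $Y$ to $X$, the left-hand side of (2.3.1) increases by at
most $\lambda(|X|^{1/2}-|Y|^{1/2})$. The right-hand side increases by exactly
that amount.
\end{proof}

\section{An estimate for primitive representations}

From now on, $G=\Gal(E/K)$, where $E/K$ is a finite, totally ramified Galois
extension of local fields of residual characteristic $p$. Let $G_i$ be its
ramification groups in the lower numbering. They are normal in $G$, and
section 2 applies with $P=G_1$. Let $\Sigma$ be a complement of $P$ in $G$.
Any subgroup $H=\Gal(E/E^H)$ of $G$ is a group of the same kind.

\subsection{}
The Swan exponent of a representation $V$ of $G$ is
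\[
\sw(V)=\sum_{i\ge1}\frac{|G_i|}{|G|}\,\dim V/V^{G_i}. \tag{3.1.1}
\]
It is additive in $V$, and it vanishes exactly when $P$ acts trivially. We
quote two classical facts.
\begin{enumerate}
\item The number $\sw(V)$ is an integer.
\item If $W$ is a representation of a subgroup $H$ of $G$, with Swan exponent
taken relative to $E/E^H$, then
\[
\sw(\Ind_H^GW)=\sw(W)+\dim W\cdot\sw(\Ind_H^G1). \tag{3.1.2}
\]
\end{enumerate}
For the Artin exponent $\sw(V)+\dim V/V^G$, these are Artin's theorem and the
induction formula (\cite{Se} VI \S2, Th\'eor\`eme 1 and the corollary to
Proposition 4). The function $\dim V/V^G$ also has both properties, by
Frobenius reciprocity, so they hold for $\sw$.

\subsection{}
The primitive case needs only the first of these facts.

\begin{proposition}
If $V$ is a primitive representation of $G$ with $\sw(V)>0$, then
$\dim V^\Sigma\le\sw(V)$.
\end{proposition}

\begin{proof}
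Put $n=\dim V$ and $\lambda=\sw(V)/n>0$. Since $V$ is irreducible, each
$V^{G_i}$ is $0$ or $V$. So $\lambda$ is the sum of the numbers $|G_i|/|G|$
over those $i\ge1$ for which $G_i$ acts non-trivially on $V$. The other $G_i$
act trivially on $\End(V)$. By (3.1.1), every subrepresentation $M$ of
$\End(V)$ therefore satisfies
\[
\sw(M)\le\lambda\dim M. \tag{3.2.1}
\]

Take $X$ as in 2.2. Let $\xi\in X$, $\xi\ne1$, have stabilizer $\Sigma_\xi$ in
$\Sigma$. The space $M=\sum_{s\in\Sigma}L_{s\xi}$ is stable under
$G=\Sigma P$, and has dimension $(\Sigma:\Sigma_\xi)$. The group $P$ acts
non-trivially on it, so the integer $\sw(M)$ is at least $1$. Now (3.2.1)
gives $1\le\lambda\,(\Sigma:\Sigma_\xi)$, that is,
$|\Sigma_\xi|\le\lambda|\Sigma|$.

We may thus apply 2.3 Lemma. With (2.2.1) and $|X|=n^2$, it yields
\[
\dim V^\Sigma=\frac1{|\Sigma|}\sum_{s\in\Sigma}\tr(s\mid V)
\le\frac1{|\Sigma|}\sum_{s\in\Sigma}|X^s|^{1/2}
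\le1+\lambda(n-1)<1+\sw(V).
\]
Since $\dim V^\Sigma$ and $\sw(V)$ are integers, the result follows.
\end{proof}

\section{Proof of the main theorem}

For a representation $V$ of $G$, set
\[
\delta_G(V)=\sw(V)+\dim V^G-\dim V^\Sigma.
\]
This is additive in $V$ and vanishes on the trivial representation. It does
not depend on the choice of $\Sigma$, since all complements are conjugate.

\subsection{}
We first see how $\delta_G$ behaves under induction.

\begin{lemma}
Let $W$ be a representation of a subgroup $H$ of $G$. Then
\[
\delta_G(\Ind_H^GW)\ge\delta_H(W)+\dim W\cdot\delta_G(\Ind_H^G1). \tag{4.1.1}
\]
\end{lemma}

\begin{proof}
Write $V=\Ind_H^GW$ and $U=\Ind_H^G1$. Let $\Sigma_H$ be a complement of
$H\cap P$ in $H$, and choose $\Sigma$ to contain it. Mackey's formula and
Frobenius reciprocity give
\[
\dim V^\Sigma=\sum_{g\in\Sigma\backslash G/H}\dim W^{H\cap g^{-1}\Sigma g}.
\]
The case $W=1$ shows that the sum has $\dim U^\Sigma$ terms. The term for
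$g=1$ is at most $\dim W^{\Sigma_H}$, and each of the others is at most
$\dim W$. As $\dim V^G=\dim W^H$ and $\dim U^G=1$, we obtain
\[
\dim V^\Sigma-\dim V^G\le\bigl(\dim W^{\Sigma_H}-\dim W^H\bigr)
+\dim W\cdot\bigl(\dim U^\Sigma-\dim U^G\bigr).
\]
Subtracting this from (3.1.2) gives (4.1.1).
\end{proof}

\subsection{}
We can now prove (1.2.1).

\begin{theorem}
Every representation $V$ of $G$ satisfies $\delta_G(V)\ge0$.
\end{theorem}

\begin{proof}
We use induction on $\dim V$, for all extensions $E/K$ at once. By additivity,
we may assume that $V$ is irreducible.

Suppose that $V$ is primitive, as it is when $\dim V=1$. If $\sw(V)>0$, apply
3.2 Proposition. Otherwise $P$ acts trivially, so $V^\Sigma=V^G$ and
$\delta_G(V)=0$.

In the remaining case, $V=\Ind_H^GW$ with $H\ne G$. Write
$\Ind_H^G1=1\oplus U'$. We have $\dim W<\dim V$, and also
$\dim U'=(G:H)-1<\dim V$. The inductive hypothesis gives $\delta_H(W)\ge0$ and
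$\delta_G(\Ind_H^G1)=\delta_G(U')\ge0$. So $\delta_G(V)\ge0$, by (4.1.1).
\end{proof}

\subsection{}
It remains to deduce the Tame Multiplicity Theorem. Let $\sigma$ be an
irreducible smooth representation of $\mathcal W_F$ with $\sw(\sigma)>0$. Its
space of $\mathcal P_F$-fixed vectors is a proper subrepresentation, and hence
is zero.

Choose a finite Galois extension $E/F$ such that $\sigma|_{\mathcal I_F}$
factors through the inertia subgroup $G$ of $\Gal(E/F)$. Then $G=\Gal(E/K)$
with $E/K$ totally ramified, $P$ is the image of $\mathcal P_F$, and
$\sw(\sigma)$ is given by (3.1.1). The group $\sigma(\Sigma)$ is a complement
of $\sigma(\mathcal P_F)$ in $\sigma(\mathcal I_F)$, so $m(\sigma)$ is the
multiplicity in $\sigma$ of some character $\chi$ of $\Sigma$.

View $\chi$ as a character of $G$ trivial on $P$, and let $V$ be the
representation $\chi^{-1}\otimes\sigma$ of $G$. It has the same restriction to
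$P$ as $\sigma$, so $\sw(V)=\sw(\sigma)$ and $V^G\subset V^P=0$. By 4.2
Theorem,
\[
m(\sigma)=\dim V^\Sigma\le\sw(V)=\sw(\sigma).
\]
This is (1.1.1). \qed

\end{document}
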